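\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Coker}{Coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The embedding dimension of reduced pullbacks]
{The embedding dimension of reduced pullbacks under finite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebl asked which properties pass to an analytic germ from its reduced
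preimage under a finite holomorphic self-map of $(\C^n,0)$.
We settle this for the hypersurface, complete intersection and
Gorenstein properties: none of them does. In fact, a plane branch can be
the whole preimage of a non-Gorenstein curve.
We also prove that the embedding dimension and the Tjurina number can
drop by arbitrarily large factors.
\end{abstract}

\maketitle

\section{Introduction}

The study of singularities through their preimages under finite maps was
prompted by a question of Ebenfelt and Rothschild \cite{ER}, who asked
whether a germ with smooth preimage must itself be smooth.

Let $F\colon(\C^n,0)\to(\C^n,0)$ be a finite holomorphic map,
$V\subset(\C^n,0)$ a reduced analytic germ, and $W=F^{-1}(V)$ with its
reduced structure. Lebl \cite{Lebl} posed the general problem of finding
the properties which \emph{descend}, that is, which hold for $V$ whenever
they hold for $W$. He proved that normality and prefactoriality descend,
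and that smoothness does under additional assumptions (see also
\cite{Den}). For hypersurfaces $V\subset(\C^n,0)$, Giraldo and Roeder
\cite{GR} proved that smoothness descends. Jelonek \cite{Jel} proved that
the Milnor number of $W$ is at least that of $V$ when both are irreducible
hypersurfaces with isolated singularities, and Jelonek, Jorge P\'erez and
Ara\'ujo dos Santos \cite{JJA} obtained inequalities of the same kind for
L\^e numbers. All these results say that $W$ is at least as singular as
$V$. For the scheme-theoretic preimage, which is flat over $V$, much more
is classical: the Gorenstein and complete intersection properties
descend, and the embedding dimension cannot drop
(\cite{Mat}, \cite{Avr}, \cite{Lech}). To our knowledge, it was not known
whether any of these three statements holds for the reduced preimage.

In this article we prove that all three fail, already for curves.
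The hypersurface, complete intersection and Gorenstein properties do not
descend even when $V$ and $W$ are irreducible: the plane branch $x^5=y^3$
is the preimage of the monomial curve $(\tau^3,\tau^4,\tau^5)$ under a
finite map of $(\C^4,0)$ (Corollary~\ref{c:descent}). The last two
properties fail to descend in $(\C^n,0)$ exactly when $n\ge3$
(Example~\ref{e:three}). Moreover, the failure is unbounded. For every
$c\ge2$ we construct a pair of curves with
\[
 \edim W=c,\qquad \edim V=\frac{c(c+1)}2,\qquad
 \tau(V)\ge\frac c8\,\tau(W),
\]
where $\tau(\,\cdot\,)$ is the Tjurina number (Theorem~\ref{t:main}).
Thus the analogue of Jelonek's inequality for Tjurina numbers is false in
higher codimension.

The idea is as follows. In both of our general constructions, each branch
of $W$ is a cyclic cover of a branch of $V$, but $W$ is not flat over $V$.
We thicken $W$ to a flat family of complete intersections over $V$, and
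any extension of the equations of this family to the ambient space gives
the map $F$. For a monomial curve, we obtain the thickening by expanding
a power of one binomial modulo another. This device is familiar from the
theory of set-theoretic complete intersections (\cite{Bre}, \cite{RV});
here we need the coefficients of the expansion to be functions on the
quotient curve. For a union of coordinate axes, we deform a single
complete intersection in a different way over each axis, using a
different reflection of a finite group.

Section~\ref{s:pull} fixes the notation and gives two conditions under
which the classical statements remain true. In Section~\ref{s:branch} we
treat cyclic quotients of plane branches, and in Section~\ref{s:refl} the
families attached to reflections. The theorem on numerical invariants is
proved in Section~\ref{s:edim}. The last section contains explicit
examples and lists the cases that we leave open.

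\section{Reduced pullbacks}\label{s:pull}

All germs are taken at the origin. A holomorphic map
$F\colon(\C^n,0)\to(\C^n,0)$ is finite if and only if $0$ is an isolated
point of $F^{-1}(0)$. In this case the local ring of the source is a free
module over that of the target.

\begin{defn}
Let $F$ be finite and $V\subset(\C^n,0)$ a reduced germ. We call the germ
$W=F^{-1}(V)$, with its reduced structure, the \emph{reduced pullback} of
$V$ by $F$.
\end{defn}

Let $(\cO_V,\m_V)$ denote the local ring of $V$. We put
\[
 h_V(i)=\dim_\C\m_V^i/\m_V^{i+1},\qquad
 H_V(i)=\dim_\C\cO_V/\m_V^{i+1}.
\]
The embedding dimension is $\edim V=h_V(1)$. We say that $V$ is a
\emph{hypersurface singularity} if $\edim V\le\dim V+1$. This is a property
of the abstract germ, and it implies that $V$ is a complete intersection,
hence Gorenstein. The \emph{type} of a reduced curve $V$ is the dimension
of the socle of $\cO_V/(z)$ for any nonzerodivisor $z\in\m_V$; the curve is
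Gorenstein if and only if its type is $1$.

The following classical facts serve only for comparison with our results.

\begin{thm}[{\cite[Theorem 23.4]{Mat}, \cite{Avr}, \cite{Lech}}]
\label{t:flat}
Assume that $\cO_W$ is finite and flat over $\cO_V$, and that
$\cO_W/\m_V\cO_W$ is a complete intersection.
\begin{enumerate}
\item If $W$ is Gorenstein, or a complete intersection, then so is $V$.
\item $H_V(i)\le H_W(i)$ for every $i$. In particular,
$\edim V\le\edim W$.
\end{enumerate}
\end{thm}

The next proposition shows where counterexamples have to be sought. Its
first case is standard.

\begin{prop}\label{p:flat}
Let $W$ be the reduced pullback of $V$ by $F$. The hypotheses of
Theorem~\ref{t:flat} hold in each of the following cases:
\begin{enumerate}
\item no irreducible component of $W$ lies in the critical locus of $F$;
\item $W$ is irreducible and $\rank dF(0)\ge n-1$.
\end{enumerate}
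\end{prop}

\begin{proof}
Let $A\subset B$ be the local rings of the target and the source, and let
$C=B\otimes_A\cO_V$. Then $C$ is free over $\cO_V$, its closed fibre
$B/(F_1,\dots,F_n)$ is a complete intersection, and
$\cO_W=C_{\mathrm{red}}$.

(1) Since $\cO_V$ is reduced and $C$ is finite and free over it, $C$ has no
embedded primes. At each minimal prime of $C$ the map $F$ is \'etale, so
$C$ is reduced there. Hence $C=\cO_W$.

(2) The ring $B$ is generated over $A$ by one element. Thus
$C=\cO_V[z]/(Q)$ for a monic polynomial $Q$. The germ $V=F(W)$ is
irreducible; let $K$ be the fraction field of $\cO_V$. Since $C$ has only
one minimal prime, $Q=q^\lambda$ for a monic irreducible polynomial
$q\in K[z]$. Comparing coefficients from the top, we see that the
coefficients of $q$ are polynomials over $\mathbb Q$ in those of $Q$.
Hence $q\in\cO_V[z]$. The ring $\cO_V[z]/(q)$ is free over $\cO_V$, so it
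embeds in the field $K[z]/(q)$. It is a quotient of $C$ by a nilpotent
ideal, and therefore equals $\cO_W$. Its closed fibre is a quotient of
$\C[z]$ by one element.
\end{proof}

\section{Cyclic quotients of plane branches}\label{s:branch}

Let $a,b\ge2$ be coprime integers and $k\ge2$ a divisor of $a+b$. Put
$m=(a+b)/k$. Then $k$ is prime to both $a$ and $b$. The group $\mu_k$ of
$k$-th roots of unity acts on the plane branch $(x,y)=(t^a,t^b)$ through
the parameter $t$. The invariant functions are generated by $x^k$, $xy$
and $y^k$. In terms of $\tau=t^k$, the quotient is therefore the monomial
curve $(\tau^a,\tau^m,\tau^b)$.

We define a polynomial $g\in\C[x,y,u,w]$ by
\begin{equation}\label{eq:g}
 g=\sum_{0\le j<b/k}(-1)^j\binom mj u^jx^{b-kj}
  +\sum_{b/k<j\le m}(-1)^j\binom mj w^{m-j}y^{kj-b}.
\end{equation}
Since $k$ does not divide $b$, every $j\in\{0,\dots,m\}$ occurs in exactly
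one of the two sums.

\begin{lem}\label{l:g}
\begin{enumerate}
\item $g(x,y,0,0)=x^b+(-1)^my^a$.
\item If $u=\tau^a$, $xy=\tau^m$ and $w=\tau^b$ for some $\tau\in\C^*$,
then
\[
 g=x^{-a}(x^k-\tau^a)^m.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $u=w=0$ only the terms with $j=0$ and $j=m$ remain, and $km-b=a$. This
proves (1).

In the situation of (2) we have $x\ne0$ and $y=\tau^m/x$. For $kj>b$ it
follows that
\[
 w^{m-j}y^{kj-b}=\tau^{b(m-j)+m(kj-b)}x^{b-kj}
 =\tau^{j(km-b)}x^{b-kj}=u^jx^{b-kj}.
\]
Hence the two sums in \eqref{eq:g} combine to
$x^b(1-u/x^k)^m=x^{-a}(x^k-u)^m$.
\end{proof}

\begin{thm}\label{t:branch}
The map
\[
 F\colon(\C^4,0)\to(\C^4,0),\qquad F(x,y,u,w)=(u,\;xy,\;w,\;g),
\]
is finite. The reduced pullback of the curve
$V=\{(\tau^a,\tau^m,\tau^b,0)\mid\tau\in\C\}$ is
\[
 W=\{(t^a,t^b,t^{ka},t^{kb})\mid t\in\C\},
\]
which is isomorphic to the plane branch $x^b=y^a$.
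\end{thm}

\begin{proof}
By Lemma~\ref{l:g}~(1), the fibre $F^{-1}(0)$ is given by
$u=w=xy=x^b+(-1)^my^a=0$. It consists of the origin, so $F$ is finite.

Let $\tau\ne0$. By Lemma~\ref{l:g}~(2), the fibre over
$(\tau^a,\tau^m,\tau^b,0)$ is the set defined by
\[
 u=\tau^a,\qquad w=\tau^b,\qquad xy=\tau^m,\qquad x^k=\tau^a.
\]
Since $a$ is prime to $k$, the solutions of the last equation are exactly
the numbers $x=t^a$ with $t^k=\tau$. For such a solution we have
$y=t^{km-a}=t^b$, $u=t^{ka}$ and $w=t^{kb}$. Hence $F^{-1}(V)=W$. Finally,
$W$ is the graph of the holomorphic map $(x,y)\mapsto(x^k,y^k)$ over the
plane branch.
\end{proof}

\begin{cor}\label{c:descent}
The hypersurface, complete intersection and Gorenstein properties do not
descend from the reduced pullback, even when both germs are irreducible
curves.
\end{cor}

\begin{proof}
Take $(a,b,k)=(3,5,2)$. Then $W$ is a plane branch, and so has all three
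properties. On the other hand, $\cO_V=\C\{\tau^3,\tau^4,\tau^5\}$. The ring
$\cO_V/(\tau^3)$ has basis $1,\tau^4,\tau^5$, and the square of its maximal
ideal is zero. Hence $V$ has type $2$, and it has none of the three
properties.
\end{proof}

\begin{rem}
In this example $dF(0)$ has corank $2$. By Proposition~\ref{p:flat}~(2),
this is the least possible corank when $W$ is irreducible.
\end{rem}

\section{The families attached to reflections}\label{s:refl}

Let $e_1,\dots,e_N$ be the standard basis of $\C^N$, and let
$\Lambda_N=\bigcup_j\C e_j$ be the union of the coordinate axes. Any $N$
one-parameter deformations of the same complete intersection can be glued
to a family over $\Lambda_N$. We use this in the following form.

\begin{lem}\label{l:glue}
Let $f\colon\C^c\to\C^c$ be a polynomial map with $f^{-1}(0)=\{0\}$. For
$j=1,\dots,N$, let $f^{(j)}\colon\C^c\times\C\to\C^c$ be a polynomial map
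with $f^{(j)}(x,0)=f(x)$. Define a self-map of $\C^c\times\C^N$ by
\[
 F(x,s)=\Bigl(f(x)+\sum_{j=1}^N\bigl(f^{(j)}(x,s_j)-f(x)\bigr),\;s\Bigr).
\]
Then the germ of $F$ at the origin is finite, and
\[
 F^{-1}(\{0\}\times\Lambda_N)
 =\bigcup_{j=1}^N\bigl\{(x,\lambda e_j)\bigm| f^{(j)}(x,\lambda)=0\bigr\}.
\]
\end{lem}

\begin{proof}
We have $F(x,0)=(f(x),0)$, so $F^{-1}(0)=\{0\}$. The second assertion
follows from $F(x,\lambda e_j)=(f^{(j)}(x,\lambda),\lambda e_j)$.
\end{proof}

\begin{defn}
A \emph{reflection} is an element $\sigma\in GL_c(\C)$ of finite order
$r\ge2$ which fixes a hyperplane pointwise. Its \emph{root line} is the
eigenspace $L$ on which $\sigma$ acts nontrivially.
\end{defn}

Given a reflection $\sigma$, we can choose linear coordinates $z$ and
$v=(v_1,\dots,v_{c-1})$ such that $L=\{v=0\}$ and
$\sigma(z,v)=(\zeta z,v)$, where $\zeta$ is a primitive $r$-th root of
unity.

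\begin{lem}\label{l:refl}
Let $f\colon\C^c\to\C^c$ be a $\sigma$-invariant polynomial map with
$f^{-1}(0)=\{0\}$. Then there is a polynomial map
$f^\sigma\colon\C^c\times\C\to\C^c$ such that $f^\sigma(x,0)=f(x)$ and
\[
 \{(x,\lambda)\mid f^\sigma(x,\lambda)=0\}=\{(x,z(x)^r)\mid x\in L\}.
\]
\end{lem}

\begin{proof}
By invariance, $f=P(z^r,v)$ for a polynomial map $P$. Since
$(z,v)\mapsto(z^r,v)$ is surjective, $P^{-1}(0)=\{0\}$. Put
$f^\sigma=P(z^r-\lambda,v)$. This map vanishes if and only if
$z^r=\lambda$ and $v=0$.
\end{proof}

\begin{thm}\label{t:refl}
Let $\sigma_1,\dots,\sigma_N$ be reflections in a finite subgroup
$G\subset GL_c(\C)$, with orders $r_j$ and root lines $L_j$. Assume that,
for every $j$, there is a homogeneous polynomial $q_j$ of degree $r_j$
which vanishes on $L_i$ for all $i\ne j$, but not on $L_j$. Then there is
a finite self-map $F$ of $(\C^{c+N},0)$ such that the reduced pullback of
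$\{0\}\times\Lambda_N$ is isomorphic to $L_1\cup\dots\cup L_N\subset\C^c$.
\end{thm}

\begin{proof}
Let $f=(f_1,\dots,f_c)$ be a homogeneous system of parameters of the
invariant ring $\C[x]^G$. Since $\C[x]$ is finite over $\C[x]^G$, we have
$f^{-1}(0)=\{0\}$. Lemma~\ref{l:refl} applies to this one map $f$ and to
each $\sigma_j$; write $z_j$ for the corresponding coordinate $z$. Let $F$
be the map of Lemma~\ref{l:glue} with $f^{(j)}=f^{\sigma_j}$. Then
\[
 F^{-1}(\{0\}\times\Lambda_N)
 =\bigcup_{j=1}^N\{(x,z_j(x)^{r_j}e_j)\mid x\in L_j\}.
\]
After multiplying $q_j$ by a constant, we may assume that $q_j=z_j^{r_j}$
on $L_j$. The right-hand side is then the graph of $(q_1,\dots,q_N)$ over
$L_1\cup\dots\cup L_N$.
\end{proof}

\section{The embedding dimension and the Tjurina number}\label{s:edim}

The Tjurina number of a reduced curve singularity $V$ is
$\tau(V)=\dim_\C T^1_V$, where $T^1_V$ is the space of first order
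deformations. If $V$ is defined by a homogeneous ideal $I$ in a polynomial
ring $S$, and $R=S/I$, then
\[
 T^1_V=\Coker\bigl(\Der_\C(S,R)\to\Hom_S(I,R)\bigr).
\]
This space is graded, and we denote its part of degree $\nu$ by
$T^1_V(\nu)$.

The Tjurina number of $\Lambda_N$ is known (see \cite{Gre}). We need only a
lower bound, and include its proof.

\begin{lem}\label{l:axes}
We have $h_{\Lambda_N}(i)=N$ for every $i\ge1$, and
$\tau(\Lambda_N)\ge N(N-2)$.
\end{lem}

\begin{proof}
Here $S=\C[s_1,\dots,s_N]$ and $I=(s_is_j\mid i\ne j)$, which gives the
Hilbert function. For $i\ne j$ and $p\in I$, let $\varphi_{ij}(p)$ be the
restriction of $\partial p/\partial s_i$ to the $j$-th axis. Since $p$ has
no linear terms, $\varphi_{ij}(p)$ lies in the ideal $s_j\C[s_j]$ of $R$.
Since $p$ vanishes on the axis, the Leibniz rule shows that
$\varphi_{ij}\colon I\to R$ is $S$-linear. It sends $s_is_j$ to $s_j$, and
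the other generators of $I$ to zero. We thus obtain $N(N-1)$ linearly
independent elements of degree $-1$ in $\Hom_S(I,R)$. The part of degree
$-1$ of $\Der_\C(S,R)$ has dimension $N$. Hence
$\dim T^1_{\Lambda_N}(-1)\ge N(N-2)$.
\end{proof}

\begin{lem}\label{l:lines}
Let $c\ge2$ and $N=c(c+1)/2$. Let $W\subset\C^c$ be a union of $N$ lines
through the origin. Assume that, for each of these lines, some quadratic
form vanishes on all the other lines but not on that one. Then
\[
 h_W(1)=c,\qquad h_W(i)=N\quad(i\ge2),\qquad \tau(W)\le4N(c-1).
\]
\end{lem}

\begin{proof}
Let $S=\C[x_1,\dots,x_c]$, let $I$ be the ideal of $W$, and put $R=S/I$.
Choose a linear form $z$ which vanishes on none of the lines. It is a
nonzerodivisor on $R$, and
\[
 K:=R[1/z]\cong\prod_{j=1}^N\C[z,z^{-1}].
\]
Every graded piece of $K$ has dimension $N$. The assumption says that
$R_2=K_2$, and multiplication by $z$ gives $R_i=K_i$ for all $i\ge2$. Since
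$\dim S_2=N$, the ideal $I$ contains no nonzero quadratic form, and hence
no nonzero linear form. This determines $h_W$.

The ring $R/zR$ vanishes in degree $3$. So the image of $I$ in $S/zS$ is
the cube of the maximal ideal. This image is $I/zI$, because $z$ is a
nonzerodivisor on $R$. By Nakayama's lemma, $I$ is generated by cubics. It
follows that $\Hom_S(I,R)$ vanishes in degrees $\nu<-3$.

Put $M=\Hom_S(I,K)$, so that $\Hom_S(I,R)\subset M$. Since
$W\setminus\{0\}$ is a smooth curve in $\C^c$, we have an exact sequence
\[
 0\to\Der_\C(K,K)\to\Der_\C(S,K)\to M\to0
\]
of graded $K$-modules, in which the first two terms are free of ranks $1$
and $c$. Hence $\dim M_\nu=N(c-1)$ for every $\nu$. For $\nu\ge1$ we have
$R_{\nu+1}=K_{\nu+1}$, so $\Der_\C(S,R)_\nu=\Der_\C(S,K)_\nu$. This space
maps onto $M_\nu$, and therefore $T^1_W(\nu)=0$. Only the four degrees
$-3\le\nu\le0$ remain, and each contributes at most $N(c-1)$.
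\end{proof}

\begin{thm}\label{t:main}
Let $c\ge2$ and $N=c(c+1)/2$. There exist a finite self-map $F$ of
$(\C^{c+N},0)$ and a reduced curve $V$ whose reduced pullback $W$
satisfies the following:
\begin{enumerate}
\item $\edim V=N$ and $\edim W=c$;
\item $H_W(i)=H_V(i)-c(c-1)/2$ for every $i\ge1$;
\item $\tau(V)\ge(c/8)\,\tau(W)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let the symmetric group on $\{0,\dots,c\}$ act on the space
\[
 \{x\in\C^{c+1}\mid x_0+\dots+x_c=0\}\cong\C^c.
\]
Its $N$ transpositions are reflections of order $2$. The root line
$L_{\alpha\beta}$ of $(\alpha\,\beta)$ is spanned by the vector with
$x_\alpha=1$, $x_\beta=-1$ and all other coordinates zero. The quadratic
form $x_\alpha x_\beta$ vanishes on every root line except
$L_{\alpha\beta}$. By Theorem~\ref{t:refl}, there is a finite map $F$ for
which the reduced pullback $W$ of $V=\{0\}\times\Lambda_N$ is isomorphic
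to the union of the root lines.

Lemmas~\ref{l:axes} and~\ref{l:lines} apply to $V$ and $W$, respectively.
The functions $h_V$ and $h_W$ differ only in degree $1$, where their
values are $N$ and $c$. This proves (1) and (2). Finally,
\[
 \frac{\tau(V)}{\tau(W)}\ge\frac{N-2}{4(c-1)}
 =\frac18\Bigl(c+2-\frac2{c-1}\Bigr)\ge\frac c8 .\qedhere
\]
\end{proof}

\begin{cor}
Under reduced pullback by finite maps, the embedding dimension and the
Tjurina number of a curve can drop by arbitrarily large factors, and the
Hilbert--Samuel function can drop in every positive degree.
\end{cor}

\section{Examples}\label{s:ex}

We write out some cases of small dimension. Their invariants are collected
in Table~\ref{tab}.

\begin{ex}\label{e:E8}
For $(a,b,k)=(3,5,2)$, the map of Theorem~\ref{t:branch} is
\[
 F(x,y,u,w)=\bigl(u,\;xy,\;w,\;x^5-4ux^3+6u^2x-4wy+y^3\bigr).
\]
Over the point $(\tau^3,\tau^4,\tau^5,0)$ with $\tau\ne0$, the last
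component equals $(x^2-\tau^3)^4/x^3$. Thus $F$ has degree $8$, and this
fibre consists of two points of multiplicity $4$. The reduced pullback of
$V=\{(\tau^3,\tau^4,\tau^5,0)\}$ is the $E_8$ singularity
\[
 W=\{u=x^2,\ w=y^2,\ x^5=y^3\}.
\]
Taking the product of $d$ copies of $F$, we obtain an irreducible complete
intersection $W^d$ of embedding dimension $2d$. It is the reduced pullback
of the Cohen--Macaulay germ $V^d$, which has embedding dimension $3d$ and
Cohen--Macaulay type $2^d$.
\end{ex}

\begin{ex}\label{e:three}
Next we give an example in $\C^3$, which is not of either of the above
kinds. Let $F=(\ell,p,q)$, where
\[
 \ell=z-2x+y,\qquad p=yz-x^2,\qquad q=yz-x^2-4xy.
\]
On the plane $\ell=0$ we have $p=-(x-y)^2$ and $q=-(x+y)^2$. Hence
$F^{-1}(0)=\{0\}$, and the sets $\{\ell=p=0\}$ and $\{\ell=q=0\}$ are the
lines spanned by $(1,1,1)$ and $(1,-1,3)$. The set $\{p=q=0\}$ is defined
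by $xy=yz-x^2=0$, so it is the union of the $y$-axis and the $z$-axis. The
reduced pullback $W$ of $\Lambda_3$ is the union of these four lines.

The same four lines form the zero set of the two quadrics
\[
 x\ell,\qquad x^2-2xy+yz.
\]
Indeed, the second quadric restricts to $yz$ on the plane $x=0$ and to
$x^2-y^2$ on the plane $\ell=0$. A complete intersection of degree $4$
supported on four lines is reduced. Hence $W$ is a complete intersection.
On the other hand, $\Lambda_3$ has type $2$, because
$\cO_{\Lambda_3}/(s_1+s_2+s_3)$ has length $3$ and its maximal ideal has
square zero.

Replacing $F$ by $F\times\mathrm{id}$ and $\Lambda_3$ by
$\Lambda_3\times\{0\}$, we obtain the same pair of curves in every
dimension $n\ge3$. For $n\le2$, every reduced germ in $(\C^n,0)$ is a
complete intersection. Therefore the complete intersection and Gorenstein
properties descend for all finite self-maps of $(\C^n,0)$ if and only if
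$n\le2$.
\end{ex}

\begin{ex}\label{e:ico}
A plane curve can be the reduced pullback of a curve of embedding
dimension $6$. Let $\Gamma\subset SL_2(\C)$ be the binary icosahedral
group, let $\zeta$ be a primitive fifth root of unity, and put
$G=\mu_5\cdot\Gamma$. The twelve vertices of the icosahedron correspond to
twelve lines in $\C^2$. For each such line $L$ there is an element
$\gamma\in\Gamma$ with eigenvalues $\zeta^{\pm1}$ which acts on $L$ by
$\zeta$. Then $\zeta\gamma\in G$ is a reflection of order $5$ with root
line $L$.

Choose six of these lines, $L_1,\dots,L_6$, and let $q_j$ be the product of
the equations of the five lines $L_i$ with $i\ne j$. By
Theorem~\ref{t:refl}, the ordinary sixfold point
$L_1\cup\dots\cup L_6\subset\C^2$ is isomorphic to the reduced pullback of
$\{0\}\times\Lambda_6$ by a finite self-map of $(\C^8,0)$.
\end{ex}

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c|c}
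\hline
 & n & W & V & \edim W & \edim V\\
\hline
\text{Example~\ref{e:three}} & 3 & \text{4 lines in }\C^3
 & \Lambda_3 & 3 & 3\\
\text{Example~\ref{e:E8}} & 4 & x^5=y^3
 & (\tau^3,\tau^4,\tau^5) & 2 & 3\\
\text{Theorem~\ref{t:main}, }c=2 & 5 & \text{3 lines in }\C^2
 & \Lambda_3 & 2 & 3\\
\text{Example~\ref{e:ico}} & 8 & \text{6 lines in }\C^2
 & \Lambda_6 & 2 & 6\\
\hline
\end{array}
\]
\caption{In each row, $W$ is a complete intersection and $V$ is not
Gorenstein.}\label{tab}
\end{table}

\begin{rem}
Our constructions leave three cases of Lebl's problem undecided. We do not
know whether the three properties descend when $W$ is assumed to be normal,
or whether the hypersurface property descends for $n=3$. Nor do we know
whether $\edim V$ is bounded by some function of $\edim W$. By
Theorem~\ref{t:main} and Example~\ref{e:ico}, such a function would grow at
least quadratically, and its value at $2$ would be at least $6$.
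\end{rem}

\begin{thebibliography}{99}

\bibitem{Avr}
L.~L. Avramov, \emph{Flat morphisms of complete intersections},
Soviet Math. Dokl. \textbf{16} (1975), 1413--1417.

\bibitem{Bre}
H.~Bresinsky, \emph{Monomial space curves in $\mathbb A^3$ as
set-theoretic complete intersections}, Proc. Amer. Math. Soc.
\textbf{75} (1979), 23--24.

\bibitem{Den}
M.~P. Denkowski, \emph{Multiplicity and the pull-back problem},
Manuscripta Math. \textbf{149} (2016), 83--91.

\bibitem{ER}
P.~Ebenfelt and L.~P. Rothschild, \emph{Images of real submanifolds under
finite holomorphic mappings}, Comm. Anal. Geom. \textbf{15} (2007),
491--507.

\bibitem{GR}
L.~Giraldo and R.~Roeder, \emph{Pulling back singularities of codimension
one objects}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1207--1217.

\bibitem{Gre}
G.-M. Greuel, \emph{On deformation of curves and a formula of Deligne},
Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math., vol.~961,
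Springer, 1982, pp.~141--168.

\bibitem{Jel}
Z.~Jelonek, \emph{Note on Milnor numbers of irreducible germs},
arXiv:2301.08989.

\bibitem{JJA}
Z.~Jelonek, V.~H. Jorge P\'erez, and R.~N. Ara\'ujo dos Santos,
\emph{Finite holomorphic pullbacks, Segre numbers, and generic L\^e
numbers}, arXiv:2610.07528.

\bibitem{Lebl}
J.~Lebl, \emph{Pullback of varieties by finite maps}, arXiv:0812.2498.

\bibitem{Lech}
C.~Lech, \emph{Inequalities related to certain couples of local rings},
Acta Math. \textbf{112} (1964), 69--89.

\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in
Advanced Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem{RV}
L.~Robbiano and G.~Valla, \emph{Some curves in $\mathbb P^3$ are
set-theoretic complete intersections}, Algebraic geometry---open problems
(Ravello, 1982), Lecture Notes in Math., vol.~997, Springer, 1983,
pp.~391--399.

\end{thebibliography}

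\end{document}
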